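# Exact channel simulation in polynomial time by iterated soft maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sample from a channel can be communicated in about as many nats as the mutual information $I$, but the general schemes take exponential time. We give exact polynomial-time schemes with polynomially small relative redundancy. Up to logarithmic factors, the redundancy is $I^{2/3+\varepsilon}$ for the $n$-dimensional Gaussian channel with any input whose denoiser is available. It is $D^{3/4+\varepsilon}$ for any pair of multivariate Gaussians at relative entropy $D$, and more generally for any smoothed target given by a tilt oracle. As an application, we make the universal quantization codebook of Harbuzova, Ordentlich and Polyanskiy computationally efficient.

## 1. Problem and results

In *channel simulation*, also called relative entropy coding, an encoder and a decoder share randomness. The encoder sees $x$ and sends a prefix-free message of length $L$, measured here in nats. The decoder must output a sample whose law is *exactly* $P_{Y|X=x}$. Every scheme has $\mathbb EL\ge I=I(X;Y)$.

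### Previous results

The length $I+O(\ln(2+I))$ is achievable [1, 2], and the optimum is now known to within an additive constant [3]. These schemes take time exponential in $I$, and no efficient scheme covers all distributions unless RP = NP [4]. Flamich and Gündüz [5] call it a central question which conditional distributions admit fast algorithms. The known fast schemes cover the following cases.

- One-dimensional unimodal problems [6].
- Memoryless channels with binary output [7], additive noise over finite fields [8], and binary-input symmetric channels [9].
- Memoryless channels with finite input and continuous output, at a rate that generally exceeds the mutual information [10].
- The Gaussian channel, approximately, by rotated dithered quantization [11].

Otherwise one cuts a product channel into blocks of $b$ nats and searches each block exhaustively. This is the method of diffusion-based compression [12, 13]. It takes time $e^{\Omega(b)}$ and has relative redundancy of order $(\ln b)/b$. In polynomial time that is $\ln\ln n/\ln n$.

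To my knowledge, no polynomial-time exact scheme with relative redundancy $n^{-c}$ was known even for $n$ uses of the Gaussian channel with Gaussian input.

### Conventions

Fix $\varepsilon\in(0,1/4)$ and put $\beta=1/2+\varepsilon$. Constants $C$ depend only on $\varepsilon$ and on their subscripts. Let $\gamma=N(0,I_n)$. The vector $Z\sim\gamma$ and the Brownian motion $B_t$ are independent of everything else.

Exact continuous outputs require a real-number model. Arithmetic, elementary functions, uniform and Gaussian draws, and oracle calls cost one step. A positive integer $t$ is sent in $O(1+\ln t)$ nats.

Call $W\in\mathbb R^n$ *$\Gamma$-bounded* if $\mathbb Ee^{|W|/\Gamma}\le2$, where $\Gamma\ge3$. Then $\mathbb E|W|^2\le2\Gamma^2$ and $\|W\|_p\le C_p\Gamma$. Put $\Lambda=\ln\Gamma$.

The *denoiser* of $W$ is the map $(t,y)\mapsto\mathbb E[W\mid tW+B_t=y]$. A *tilt oracle* for $W$ takes $(t,y)$ and returns
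$$\mathcal Z(t,y)=\mathbb Ee^{\langle y,W\rangle-t|W|^2/2},$$
together with the mean of the correspondingly tilted law and a sample from it. Such oracles are computable in polynomial time for Gaussians, finite Gaussian mixtures and finite-state Markov chains, among others.

### New results

**Theorem 1 (Gaussian channel).** Let $X\in\mathbb R^n$ be $\Gamma$-bounded and let $Y=X+Z$. Suppose both parties have the denoiser of $X$ and a number $\bar I\ge I(X;Y)+\Lambda$. The channel can be simulated exactly in expected time $\mathrm{poly}(n,\bar I)$ with
$$\mathbb EL\le I(X;Y)+C\bar I^{2/3+\varepsilon}\Lambda^{1/3}.$$
Without any oracle, for fixed $P$ and every $x$ with $|x|^2\le nP$, the law $N(x,I_n)$ can be simulated exactly in expected time $\mathrm{poly}(n)$ with
$$\mathbb EL\le\tfrac n2\ln(1+P)+C_Pn^{2/3+\varepsilon}.$$

**Theorem 2 (general smoothed targets).** Let $W\in\mathbb R^n$ be $\Gamma$-bounded, with $\Gamma\ge n$. The following exact simulations run in expected time $\mathrm{poly}(\Gamma,\bar D)$.

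(a) Let $Q$ be the law of $W+\sigma Z$, where $1/\Gamma\le\sigma\le1$, and let $\bar D\ge D(Q\|\gamma)+\Lambda$. The encoder has a tilt oracle for $W$. The decoder knows only the public parameters $n,\Gamma,\sigma,\bar D$. It outputs $Y\sim Q$, and
$$\mathbb E\Big(L-\ln\frac{dQ}{d\gamma}(Y)\Big)_+\le C\bar D^{3/4+\varepsilon}\Lambda^{1/4}.$$

(b) Let $X$ be jointly distributed with $W$, let $Y=W+Z$, and let $\bar D\ge I(W;Y)+\Lambda$. The encoder has a tilt oracle for $W$ given $X=x$, and both parties have the denoiser of $W$. Then $P_{Y|X}$ is simulated with
$$\mathbb EL\le I(X;Y)+C\bar D^{3/4+\varepsilon}\Lambda^{1/4}.$$

**Corollary 3 (all Gaussian pairs).** Let $Q=N(m,\Sigma)$ be known only to the encoder. Put $D=D(Q\|\gamma)$ and $G=2+n+|m|+\|\Sigma\|+\|\Sigma^{-1}\|$. An exact sample of $Q$ can be sent in expected time $\mathrm{poly}(G)$ with
$$\mathbb EL\le D+C(D+\ln G)^{3/4+\varepsilon}(\ln G)^{1/4}.$$

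*Proof.* Apply Theorem 2(a) with $\Gamma=\lceil CG\rceil$, $\sigma=1/\Gamma$ and $W\sim N(m,\Sigma-\sigma^2I_n)$. Sending $\Gamma$ and $\bar D=\lceil D+\Lambda\rceil$ costs $O(\ln G)$. ∎

Any other nondegenerate Gaussian prior reduces to $\gamma$ by an affine map.

The last result concerns quantizing $W\sim\gamma$ under the distortion $d_\Sigma(w,\hat w)=(w-\hat w)^\top\Sigma(w-\hat w)$. Here $\Sigma\succeq0$ has trace $n$ and is unknown to the decoder. Define
$$D_{\rm rc}(\Sigma,R)=\tfrac1n\operatorname{tr}\Sigma(I+\theta_0\Sigma)^{-1},\qquad\text{where }\tfrac12\ln\det(I+\theta_0\Sigma)=nR.$$
Harbuzova, Ordentlich and Polyanskiy [14] proved that one exponentially large random codebook asymptotically attains $D_{\rm rc}$ for all $\Sigma$. They also showed that this is within 0.11 bit per coordinate of the best $\Sigma$-dependent codebook. They name explicit and efficient constructions as the most immediate open direction.

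**Theorem 4 (efficient universal quantizer).** Fix $R>0$ and let $n$ be large. There is a codebook $\mathcal C$ with $\ln|\mathcal C|\le nR+O(n^{7/8})$, described by $\mathrm{poly}(n)$ numbers, with a deterministic polynomial-time encoder and decoder. Simultaneously for all $\Sigma$,
$$\tfrac1n\mathbb E\,d_\Sigma(W,\hat W)\le D_{\rm rc}(\Sigma,R)+C_Rn^{-1/8+\varepsilon}.$$
A description sampled in polynomial time works with probability at least $1-e^{-n}$.

**Limitations.** Our redundancy is a power of the information, whereas exponential-time schemes achieve a logarithm. The polynomials are not optimized. The codebook of Theorem 4 is sampled rather than deterministically constructed.

### The idea

No and Weissman [15] observed that naming the largest coordinate of a Gaussian vector is an optimal compressor at zero rate. They reach every rate by iterating this step on the residual, with a fresh random rotation each time. Sparse regression codes [16] and diffusion codebooks [17] use similar steps.

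We keep this architecture and change the step in two ways.

1. A hard maximum over $M$ coordinates loses a fraction of order $\ln\ln M/\ln M$. A *soft* maximum loses only $O(1/M)$, and a polar code can describe many soft maxima jointly (§2–3).
2. One further rotation, through an angle chosen by rejection sampling, makes the output exactly Gaussian (§4).

Iterating the new step gives Theorem 1. For Theorem 2 we also correct the non-Gaussian increments on a binary tree, adapting an idea from parallel speculative sampling [18].

## 2. Polarization

Large kernels are known to polarize at nearly the optimal speed [19, 20]. We give a short proof of the version we need.

Put $\alpha=\varepsilon/7$ and $\phi(x)=\min(x,1-x)^\alpha$. In this section entropies are in bits.

**Lemma 5.** There is $\ell=\ell(\varepsilon)$ with the following property. Let $(A_j,S_j)_{j\le\ell}$ be i.i.d. pairs, where $A_j$ is a uniform bit and $H(A_j|S_j)=H$. Let $K$ be independent and uniform in $GL_\ell(\mathbb F_2)$. Put $U=KA$ and $H_i=H(U_i\mid U_{<i},S,K)$. Then
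$$\sum_i\phi(H_i)\le\ell^{1/2+5\alpha}\phi(H).$$

*Proof.* Let $x=\min(H,1-H)$. Let $q$ be the posterior law of $A$ given $S$, and put $\imath=-\log_2q(A)$. A fixed $c\ne0$ satisfies $(Kc)_{\le i}=0$ with probability at most $2^{-i}$. It lies in the span of the first $i$ rows of $K$ with probability at most $2^{i-\ell}$. We have
$$H_i\le H(A\mid U_{<i},S,K)=\mathbb E\log_2\sum_{c:(Kc)_{<i}=0}\frac{q(A+c)}{q(A)},\tag{1}$$
$$1-H_i\le i-H(U_{\le i}\mid S,K)=\mathbb E\log_2\Big(2^i\sum_{c:(Kc)_{\le i}=0}q(A+c)\Big).\tag{2}$$

*Case $x\ge\ell^{-4}$.* Jensen's inequality over $K$ gives
$$H_i\le\mathbb E\log_2(1+2^{\imath+1-i}),\qquad1-H_i\le\mathbb E\log_2(1+2^{i-\imath}).$$
The variable $\imath$ is a sum of $\ell$ i.i.d. nonnegative terms $\imath_j$ with mean $H$ and $\mathbb E2^{\imath_j}\le2$. Hence $\mathbb E2^{\pm\lambda(\imath_j-H)}\le1+C\lambda^2$ for $0<\lambda\le1/2$. Taking $\lambda=\ell^{-1/2}$ gives $\mathbb E2^{\lambda|\imath-\ell H|}\le C$. Since $\ln(1+y)\le y^\lambda/\lambda$,
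$$\min(H_i,1-H_i)\le C\sqrt\ell\;2^{-|i-\ell H|/\sqrt\ell}.$$
Thus $\sum_i\phi(H_i)\le C\ell^{1/2+\alpha/2}\le C\ell^{1/2+4.5\alpha}\phi(H)$. This suffices for large $\ell$.

*Case $x<\ell^{-4}$.* Let $p=\Pr(A_1=1|S_1)$, and let $H_i(K)$ be the conditional entropy for a fixed $K$.

If $H=x$, put $x_i(K)=H_i(K)$ and $\mathcal C_i=\{c:(Kc)_{<i}=0\}$. Apply $\sum a_c\le(\sum\sqrt{a_c})^2$ and Jensen's inequality to (1). This gives
$$x_i(K)\le2\log_2\sum_{c\in\mathcal C_i}z^{|c|},\tag{3}$$
where $|c|$ is the Hamming weight and $z=\mathbb E\,2\sqrt{p(1-p)}$. Here $z\le\sqrt x$, because $4p(1-p)\le h_2(p)$.

If $1-H=x$, put $x_i(K)=1-H_i(K)$ and let $\mathcal C_i$ be the span of the first $i$ rows. Jensen's inequality and Parseval's identity applied to (2) give (3) with $z=\mathbb E(1-2p)^2$. By Pinsker's inequality, $z\le2x\ln2\le\sqrt x$.

In both cases the chain rule gives $x_i(K)\le\ell x$. Put $d=4+\lceil1/\alpha\rceil$, and note that $\ell z\le x^{1/4}\le1/\ell$. If $\mathcal C_i$ has no nonzero word of weight below $d$, then
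$$x_i(K)\le3\sum_{w\ge d}(\ell z)^w\le6x\ell^{4-d}.$$
Such a word exists with probability at most $\ell^d2^{-j}$, where $j=i-1$ in the first case and $j=\ell-i$ in the second. Therefore
$$\sum_i\phi(H_i)\le x^\alpha\Big(\ell^\alpha\sum_{j\ge0}\min(1,\ell^d2^{-j})^\alpha+6\Big)\le C\ell^\alpha(\ln\ell)\,\phi(H).$$
This also suffices for large $\ell$. ∎

Now take $m$ i.i.d. pairs, where $m$ is a power of $\ell$. Split them into blocks of size $\ell$ and apply an independent kernel to each block. For each $i$, the pairs $(U_i,(U_{<i},S,K))$ are i.i.d. across blocks. Recurse on them in the order $i=1,\dots,\ell$.

This is Arıkan's construction [21]. It gives a random invertible linear map $(A_1,\dots,A_m)\mapsto(V_1,\dots,V_m)$. By induction,
$$\sum_j\phi\big(H(V_j\mid V_{<j},S,\text{kernels})\big)\le m^{1/2+5\alpha}.\tag{4}$$
Successive cancellation, with brute force inside each kernel, computes the conditional laws of the $V_j$ in polynomial time.

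## 3. Describing many soft maxima

**Lemma 6.** For each integer $r\ge1$ there are $N\le Cr^4$ and a $\mathrm{poly}(r)$-time scheme with shared randomness that does the following. The encoder sees an independent $g\sim N(0,I_N)$ and sends at most $r^2/2+Cr^{2\beta}$ nats. The decoder outputs a unit vector $c$ with $\Pr(\langle g,c\rangle\ge r)\ge1/2$.

*Proof.* Let $m$ be the least power of $\ell$ with $m\ge(r+3)^2$. Let $M=2^s$ be the least power of two with $M\ge100m$. Put $N=mM$ and $\mu=(r+3)/\sqrt m\le1$.

*A planted model.* Draw independent uniform positions $P_1,\dots,P_m\in\{0,1\}^s$. Let $g=(g_1,\dots,g_m)$, where $g_i\sim N(\mu e_{P_i},I_M)$. Given $g_i$, the position $P_i$ is a soft maximum: it equals $u$ with probability proportional to $e^{\mu g_{i,u}}$.

Put $c=m^{-1/2}(e_{P_1},\dots,e_{P_m})$. Then $\langle g,c\rangle\sim N(r+3,1)$, and
$$I(P;g)\le m\mu^2/2=(r+3)^2/2\ \text{nats}.$$
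The law of $g_i$ has $\chi^2$-divergence $(e^{\mu^2}-1)/M\le2/M$ from the standard Gaussian. So the law of $g$ has relative entropy at most $0.02$ from $N(0,I_N)$.

*Polarizing the positions.* For $t=1,\dots,s$, apply the transform of §2 to the $t$-th bits of the $P_i$. The side information is $g_i$ together with the earlier bits of $P_i$. (Multilevel coding of positions appears in [22].) We obtain uniform bits $V_1,\dots,V_{sm}$ that determine $P$, given the kernels.

Put $I_j=1-H(V_j\mid V_{<j},g,\text{kernels})$, in bits, and $\delta=1/(200sm)$. We have $\mathbf 1\{I_j>\delta\}\le I_j+\delta^{-\alpha}\phi(I_j)$. By (4), the number of $j$ with $I_j>\delta$ is at most
$$b=\frac{(r+3)^2}{2\ln2}+\delta^{-\alpha}sm^{1/2+5\alpha}\le\frac{r^2/2+Cr^{2\beta}}{\ln2}.$$

Each $I_j$ is the mean of an efficiently computable variable in $[0,1]$. Using polynomially many shared samples of the planted model, both parties estimate every $I_j$ to within $\delta$, with overall probability $0.99$. Let $\mathcal A$ be the set of indices whose estimate exceeds $2\delta$, truncated to $\lfloor b\rfloor$ elements. When the estimation succeeds, no truncation occurs and $I_j\le3\delta$ outside $\mathcal A$.

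*Encoding.* As in [23], the encoder generates the $V_j$ in order. For $j\in\mathcal A$ it samples $V_j$ from the planted conditional law and sends it. For other $j$ it uses a shared uniform bit.

Suppose the estimation succeeded. By the chain rule, the planted law of $(g,V,\text{kernels})$ has relative entropy at most $0.02+3\delta sm=0.035$ from the law produced by the scheme. By Pinsker's inequality their total variation distance is below $0.14$. The total failure probability is at most $0.01+0.14+\Pr(N(0,1)<-3)<1/2$. ∎

## 4. An exact code for Gaussian shifts

**Proposition 7 (shift code).** Let $a\in\mathbb R^n$ be known only to the encoder, and put $k=|a|^2/2$. There is a scheme whose output is known to both parties and has law exactly $N(a,I_n)$. Its expected time is at most $Cn(1+k)^C$. For every $p\ge1$,
$$\|(L-k)_+\|_p\le C_p(1+k)^\beta.$$

*Proof.* Write $a=|a|u$ with $u$ a unit vector. Put $f(x)=e^{-(x-|a|)^2/2}$. The scheme has three steps.

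1. The encoder privately draws $\zeta\sim N(0,1)$ and sets $j=\lfloor|a|+\zeta\rfloor$. It sends $r=|j|+2$.

2. For $t=1,2,\dots$, take a fresh shared $n\times N$ standard Gaussian matrix $G_t$. The encoder applies a fresh copy of Lemma 6 to $g=G_t^\top u$. At the first success it sends $t$ and the description of $c$. Both parties form $A=G_tc$, which satisfies $\langle u,A\rangle\ge r$.

3. Take a shared $A'\sim\gamma$ and shared uniform angles $\theta_1,\theta_2,\dots$. Put
$$Y_i=A\cos\theta_i+A'\sin\theta_i,\qquad x_i=\langle u,Y_i\rangle,\qquad\rho^2=\langle u,A\rangle^2+\langle u,A'\rangle^2.$$
The encoder accepts $i$ with probability
$$\mathbf 1\{j\le x_i<j+1\}\,\frac{\sqrt{\rho^2-x_i^2}}{\rho}\,\frac{f(x_i)}{\max_{[j,j+1]}f}.$$
It sends the first accepted index $t'$. The output is $Y=Y_{t'}$.

*Exactness.* Given $j$ and $\rho$, each $x_i$ has density $1/(\pi\sqrt{\rho^2-x^2})$ on $(-\rho,\rho)$. This interval contains $[j,j+1]$, because $\rho\ge r$. So the accepted value has density proportional to $f$ on $[j,j+1)$. Averaging over $j$ gives $\langle u,Y\rangle\sim N(|a|,1)$.

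Let $\Pi$ be the projection onto $u^\perp$. All the encoder's choices, and $\langle u,Y\rangle$ itself, depend on $(G_t)$ and $A'$ only through $(G_t^\top u)$ and $\langle u,A'\rangle$. They are therefore independent of $(\Pi G_t)$ and $\Pi A'$. Conditionally on them,
$$\Pi Y=\Pi G_tc\cos\theta_{t'}+\Pi A'\sin\theta_{t'}\sim N(0,\Pi),$$
because $|c|=1$. Hence $Y\sim N(a,I_n)$.

*Cost.* We have $r\le|a|+|\zeta|+3$. So $r$ and $c$ together cost at most $k+C(1+k)^\beta(1+|\zeta|)^2$ nats. Given $r$, the index $t$ is geometric with mean at most 2.

The accepted $g$ has density at most 2 with respect to $N(0,I_N)$. Hence $\mathbb E[\rho\mid\zeta]\le2\sqrt N+1$. On $[j,j+1]$ we have $\max f/\min f\le e^{|\zeta|+1}$, so each angle is accepted with probability at least $e^{-|\zeta|-1}/(\pi\rho)$. It follows that $\mathbb Et'\le C(1+k)$. Markov's inequality then gives $\|\ln t'\|_p\le C_p\ln(2+k)$.

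These estimates prove the bounds on both length and time. ∎

## 5. Proof of Theorem 1

For $\eta\in(0,1]$ put $T=1+\lceil3\Lambda/\ln(1+\eta)\rceil\le C\Lambda/\eta$, and define the grid
$$t_0=0,\qquad t_j=(1+\eta)^{j-T}\quad(1\le j\le T).\tag{5}$$
Let $h_j=t_j-t_{j-1}$. Then $h_1\le\Gamma^{-3}$, and $h_j=\eta t_{j-1}\le(1+\eta)h_{j-1}$ for $j\ge2$.

We generate $Y_t=tX+B_t$ on this grid. Write $\hat X_t=\mathbb E[X|Y_t]$. In round $j$, apply the shift code to the scaled residual $a_j=\sqrt{h_j}\,(X-\hat X_{t_{j-1}})$. With $\xi_j$ its output, both parties set
$$Y_{t_j}=Y_{t_{j-1}}+h_j\hat X_{t_{j-1}}+\sqrt{h_j}\,\xi_j.$$
Given $X$ and the past, the increment has law $N(h_jX,h_jI_n)$. So $Y_1\sim N(X,I_n)$ exactly.

The error $e(t)=\mathbb E|X-\hat X_t|^2$ is nonincreasing. The I-MMSE identity [24] states that $I(X;Y_t)=\frac12\int_0^te$. With $k_j=|a_j|^2/2$,
$$\sum_j\mathbb Ek_j=\frac12\sum_jh_je(t_{j-1})\le1+\frac{1+\eta}2\int_0^1e=1+(1+\eta)I(X;Y).$$
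Proposition 7 and concavity now give
$$\mathbb EL\le I(X;Y)+1+\eta\bar I+CT^{1-\beta}(T+\bar I)^\beta.$$
Choose $\eta=(\Lambda/\bar I)^{1/3}$. Then $T\le C\Lambda^{2/3}\bar I^{1/3}\le C\bar I$, and the length bound follows.

For the running time, note that $\|X-\hat X_t\|_p\le2\|X-Y_t/t\|_p\le C_p\sqrt{n/t}$. Hence $\|k_j\|_p\le C_pn$ for $j\ge2$. Also $\|k_1\|_p\le C_p$. So each round takes expected time $\mathrm{poly}(n)$.

For a fixed $x$ with $|x|^2\le nP$, use $\hat X_t=PY_t/(1+Pt)$ instead. Then $x-\hat X_t=(x-PB_t)/(1+Pt)$, whose mean square is at most $nP/(1+Pt)$. The same proof applies with this function as $e$, and $\frac12\int_0^1e=\frac n2\ln(1+P)$. The factor $\Lambda^{1/3}$ is absorbed by decreasing $\varepsilon$. ∎

Like the compressor of [15], this scheme is rateless. Its first $j$ messages simulate $X\mapsto Y_{t_j}$ exactly, at cost $I(X;Y_{t_j})$ plus at most the same redundancy.

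## 6. Proof of Theorem 2

We treat both parts together. In (b), set $\sigma=1$ and let $Q$ be the law of $Y$ given $X$. All constructions are then conditional on $X$, while expectations also average over $X$.

### 6.1 The Föllmer process

Let $Y_1=W+\sigma Z$ and $Y_t=tY_1+B_t-tB_1$. Put $\kappa=1-\sigma^2$. Given $W$, the process $Y_t-tW$ is centered Gaussian with covariance $\min(s,t)-\kappa st$ in each coordinate.

For $s<t$ put $h=t-s$ and $\lambda=(1-\kappa t)/(1-\kappa s)$. Gaussian conditioning gives
$$Y_t\mid(Y_s,W)\sim N\Big(\lambda Y_s+\frac{hW}{1-\kappa s},\ \lambda hI_n\Big).\tag{6}$$
The density of $Y_t$ with respect to $N(0,tI_n)$ is
$$F_t(y)=(1-\kappa t)^{-n/2}\exp\Big(-\frac{\kappa|y|^2}{2(1-\kappa t)}\Big)\,\mathcal Z\Big(\frac t{1-\kappa t},\frac y{1-\kappa t}\Big).$$
Thus the tilt oracle lets the encoder evaluate $F_t$ and $\nabla\ln F_t$. It also lets the encoder sample $W$ given $Y_t$.

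Put $b_t=\nabla\ln F_t(Y_t)$. We use the following standard properties of this process [25, 26].

- It is Markov, and its bridges are Brownian bridges.
- Its transition law from $(s,y)$ to time $t$ has density $F_t(\cdot)/F_s(y)$ with respect to $N(y,hI_n)$.
- The drift $b_t$ is a martingale, and for a Brownian motion $\tilde B$,
$$dY_t=b_t\,dt+d\tilde B_t,\qquad d\ln F_t(Y_t)=\langle b_t,d\tilde B_t\rangle+\tfrac12|b_t|^2dt.\tag{7}$$

Here $b_t=\mathbb E[W-\kappa Z/\sigma\mid Y_t]$, conditioned also on $X$ in (b). In particular $\|b_t\|_p\le C_p\Gamma^2$.

The decoder's drift is $b^0_t=0$ in (a) and $b_t^0=\mathbb E[W|Y_t]$ in (b). The latter is a martingale in the filtration of $Y$. Put
$$v_t=b_t-b_t^0,\qquad\mathcal E=\tfrac12\int_0^1|v_t|^2dt,\qquad\Phi(t)=\mathbb E|b_t|^2+\mathbb E|b_t^0|^2.$$
Then $\Phi(1)\le2\Gamma^3$, and for $s\le t$,
$$\mathbb E|b_t-b_s|^2+\mathbb E|b_t^0-b_s^0|^2=\Phi(t)-\Phi(s).\tag{8}$$

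In (a), equation (7) gives $\mathbb E\mathcal E=D(Q\|\gamma)$ and $\mathbb E|\mathcal E-\ln\frac{dQ}{d\gamma}(Y_1)|\le\sqrt{2\bar D}$. In (b), the I-MMSE identity gives $\mathbb E\mathcal E=I(W;Y)-I(W;Y|X)=I(X;Y)$. So $\mathbb E\mathcal E\le\bar D$ in both cases. It suffices to couple an exact scheme to this process so that its output is $Y_1$ and
$$\mathbb E(L-\mathcal E)_+\le C\bar D^{3/4+\varepsilon}\Lambda^{1/4}.\tag{9}$$

### 6.2 The scheme

Take $\eta=\sqrt{\Lambda/\bar D}$. The *roots* are the $T$ intervals of the grid (5) in case (b), and their reflections under $t\mapsto1-t$ in case (a). Define
$$\Delta=\sum_{\text{roots }[s,t]}(t-s)\big(\Phi(t)-\Phi(s)\big).$$

The root of length $t_1$ contributes at most 2. In (a) the other roots contribute at most
$$\eta\int_0^1(1-u)\,d\Phi(u)\le\eta\int_0^1\Phi\le2\eta\bar D.$$
In (b) they contribute at most
$$\eta\int_0^1u\,d\Phi(u)=\eta\int_0^1\big(\Phi(1)-\Phi(u)\big)du\le2\eta\int_0^1\mathbb E|W-b_u^0|^2du\le4\eta\bar D.$$
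Hence
$$\Theta:=T+\Delta\le C\sqrt{\Lambda\bar D}\le C\bar D.\tag{10}$$

Halve each root repeatedly, forming a binary tree of depth $\lceil6\log_2\Gamma\rceil$. Consider a node $J=[s,t]$ of length $h$ and a starting point $y$. Let $\pi=N(y+hb_s,hI_n)$, with $b_s$ evaluated at $y$. The true transition law has density
$$R_J(y')=\frac{F_t(y')}{F_s(y)}\exp\big(-\langle b_s,y'-y\rangle+h|b_s|^2/2\big)$$
with respect to $\pi$. Call an endpoint $y'$ *good* if $R_J(y')\le e^2$, and *bad* otherwise.

The procedure $\mathrm{Sim}(J,y)$ returns a message and an endpoint. Every node has its own randomness.

1. **Leaf.** Sample $W$ given $Y_s=y$. Send a sample of (6) by the shift code, with shift $hW/((1-\kappa s)\sqrt{\lambda h})$.

2. **Internal node.** Run $\mathrm{Sim}$ on the left child, and then on the right child from the resulting point. This gives a tentative endpoint $y'$.
   - If $y'$ is bad, *split*. Return a flag, the two messages, and $y'$.
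   - If $y'$ is good, discard the two messages and $y'$. Run independent copies of the shift code with shift $\sqrt h\,v_s$. A copy with output $\xi$ proposes $y''=y+hb_s^0+\sqrt h\,\xi$, which has law $\pi$. Accept it with probability $e^{-2}R_J(y'')\mathbf 1\{y''\text{ good}\}$. Return a flag, the index and message of the first accepted copy, and its proposal.

Run $\mathrm{Sim}$ on the roots in order, starting from $0$. The decoder follows the flags and needs only $b^0$ and $\kappa$.

Call a node *terminal* if all its proper ancestors split and it does not split. The terminal nodes partition $[0,1]$.

### 6.3 Exactness and running time

For the analysis, let each call also return a path on $J$. A call that splits concatenates its children's paths. Any other call fills in an independent Brownian bridge between its endpoints.

We claim that this path has the law of $(Y_u)_{u\in J}$ given $Y_s=y$. For a leaf, this follows from (6). For an internal node, the tentative path has that law by induction and the Markov property. When its endpoint is good, it is replaced by an independent path from the same law conditioned on a good endpoint. This leaves the law unchanged and proves the claim.

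The final path is therefore the process of §6.1, and the simulation is exact.

Each node is called once, from a starting point distributed as $Y_s$. Let $g$ be the conditional probability of a good endpoint. Each copy is accepted with probability $e^{-2}g$, and copies are run only with probability $g$. This has two consequences.

- The expected number of copies at a node is at most $e^2$.
- For every nonnegative function $\psi$ of a copy,
$$\mathbb E[\mathbf 1_{\rm good}\,\psi(\text{accepted copy})]\le e^2\,\mathbb E\psi(\text{one copy}).\tag{11}$$

There are $O(T\Gamma^6)$ nodes, and all shifts have polynomially bounded moments. By Wald's identity, the expected running time is $\mathrm{poly}(\Gamma,\bar D)$.

### 6.4 Length

For a node $J=[s,t]$, put $k_J=h|v_s|^2/2$, evaluated at its starting point. Let $L_J$ be the length of its message. Define
$$\Xi_J=\mathbf 1\{J\text{ does not split}\}\,\frac{(L_J-k_J)_+}{(1+k_J)^\beta}.$$

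We have $\mathbb E\,\Xi_J^{12}\le C$. For an internal node, this follows from Proposition 7, inequality (11), and the bound on the expected number of copies. At a leaf, the shift has squared norm at most $h|W|^2/\sigma^4\le|W|^2/\Gamma^2$, so $L_J$ itself has bounded moments.

*Few nodes split.* For $R>e^2$ we have $R\le R\ln R-R+1$, and the right side is nonnegative for all $R\ge0$. Hence, along the final path,
$$\Pr(J\text{ is bad})\le\mathbb E\ln R_J=\tfrac12\int_s^t\mathbb E|b_u-b_s|^2du\le\tfrac h2\big(\Phi(t)-\Phi(s)\big),$$
by (7) and (8). The sum of these bounds over the nodes of depth $i$ is $2^{-i}\Delta/2$.

Every split recorded in the final message occurs at a node that is bad for the final path. So the expected number of recorded splits is at most $\Delta$. The expected number $n_i$ of terminal nodes at depth $i$ satisfies
$$n_i\le2\Theta\,2^{-i}.\tag{12}$$

*The main term.* Let $\tilde v$ equal $v_s$ on each terminal node $[s,t]$. Then $\sum_{\rm terminal}k_J=\frac12\|\tilde v\|^2$ in $L^2[0,1]$. Along the final path,
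$$\|\tilde v-v\|^2\le\sum_{\text{all nodes }[s,t]}\int_s^t|v_u-v_s|^2du.$$
By (8), the right side has mean at most $\sum_i2\cdot2^{-i}\Delta\le4\Delta$. The Cauchy–Schwarz inequality gives
$$\mathbb E\Big(\sum_{\rm terminal}k_J-\mathcal E\Big)_+\le\sqrt{8\bar D\Delta}+2\Delta.\tag{13}$$
Together with (10) and (12), this shows that $\mathbb E\sum_{\rm terminal}(1+k_J)\le C\bar D$.

*The overhead.* Let $p=1/(1-\beta)\le4$. There are $T2^i$ nodes at depth $i$. By Hölder's inequality and (12),
$$\mathbb E\sum_{\rm terminal}\Xi_J^p\le\sum_in_i^{2/3}(CT2^i)^{1/3}\le C\Theta.$$
A second application of Hölder's inequality gives
$$\mathbb E\sum_{\rm terminal}(1+k_J)^\beta\,\Xi_J\le C\bar D^\beta\Theta^{1-\beta}.\tag{14}$$

Adding (13), (14) and the split flags, we get $\mathbb E(L-\mathcal E)_+\le C\bar D^{1/2+\varepsilon}\Theta^{1/2}$. By (10), this is (9). ∎

## 7. Proof of Theorem 4

In this section constants may depend on $R$.

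*Discretizing the metric.* Let $\theta$ be the largest multiple of $n^{-2}$ not exceeding $\min(\theta_0,n)$. Since $\theta_0\ge2R$, we have $\theta\ge R$ for large $n$. Moreover
$$\operatorname{tr}\Sigma(I+\theta\Sigma)^{-1}\le nD_{\rm rc}+1.$$
Indeed, if $\theta=n$ the trace is at most 1. Otherwise $\theta_0-\theta\le n^{-2}$, and the trace is $n^2$-Lipschitz in $\theta$.

Round the entries of $\theta\Sigma$ to multiples of $n^{-3}$ and add $n^{-2}I$. The resulting symmetric matrix $A$ satisfies $\theta\Sigma\preceq A\preceq\theta\Sigma+2n^{-2}I$. It lies in a fixed set of size $e^{O(n^2\ln n)}$. With $S=A(I+A)^{-1}$,
$$d_\Sigma\le d_A/\theta,\qquad\operatorname{tr}S/\theta\le nD_{\rm rc}+O(1),\qquad\operatorname{tr}A/\theta=O(n).\tag{15}$$

*The test channel.* Let $\tau^2$ be $\operatorname{tr}S^2/\operatorname{tr}S$ rounded up to a multiple of $1/n$. Consider
$$Y=SW/\tau+(I-S)^{1/2}Z,\qquad\hat W=\tau Y.$$
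Since $A(I-S)=S$,
$$\mathbb E\,d_A(W,\hat W)=\operatorname{tr}(S-S^2)+\tau^2\operatorname{tr}S\le\operatorname{tr}S+1.\tag{16}$$

Let $Q_W$ be the law of $Y$ given $W$. Then
$$\imath:=\ln\frac{dQ_W}{d\gamma}(Y)=\tfrac12\ln\det(I+A)+\tfrac12|Y|^2-\tfrac12|Z|^2.$$
We have $\operatorname{tr}S^2/\tau^2\le\operatorname{tr}S\le n$ and $\operatorname{tr}S^4/\tau^4\le(\operatorname{tr}S)^2/\operatorname{tr}S^2\le n$. So $|Y|^2$ has mean at most $n$ and variance $O(n)$. It follows that $\mathbb E(\imath-nR)_+=O(\sqrt n)$.

The same bounds and Chebyshev's inequality give $|SW/\tau|^2\le2n$, except with probability $2/n$. On this event Theorem 2(a) applies to $Q_W$ with the fixed parameters $\Gamma=\bar D=Cn$ and $\sigma=1/\Gamma$.

*Fixed length and time.* Abort if $|SW/\tau|^2>2n$, if the message exceeds $nR+n^{7/8}$ nats, or if the running time exceeds a suitable polynomial. By Markov's inequality, the abort probability is $O(n^{-1/8+2\varepsilon})$.

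Use the codeword $0$ on abort, and also whenever it has smaller distortion $d_A$. We have $\|W^\top AW\|_{1/\varepsilon}\le C\operatorname{tr}A$. By Hölder's inequality, aborting therefore adds at most $Cn^{-1/8+3\varepsilon}\operatorname{tr}A$ to (16).

*Fixing the randomness.* Index the shared and private random numbers by node, copy, trial and position. Under the time limit, all these indices are polynomially bounded. So the randomness is a seed $\omega$ of $\mathrm{poly}(n)$ numbers, whose law does not depend on $A$.

For each $\omega$ and $A$, the loss $\mathbb E_Wd_A(W,\hat W)/\operatorname{tr}A$ lies in $[0,1]$. Sample $n^4$ independent seeds, as in Newman's theorem [27]. By Hoeffding's inequality, their average loss exceeds its mean by more than $n^{-1/2}$ with probability at most $e^{-2n^3}$. A union bound covers all $A$ with probability at least $1-e^{-n}$.

The encoder tries every seed and keeps the one with the smallest $d_A$. It sends the index of that seed, the value of $\tau$, and the message. This takes at most $nR+n^{7/8}+O(\ln n)$ nats. By (15) and (16), for every $\Sigma$,
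$$\mathbb E\,d_\Sigma(W,\hat W)\le nD_{\rm rc}+O(n^{7/8+3\varepsilon}).$$
Replacing $\varepsilon$ by $\varepsilon/3$ completes the proof. ∎
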